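\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Non-ergodicity of $\Z^d$-covers]
{A short proof of non-ergodicity for $\Z^d$-covers of translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Fr\k{a}czek and Hubert for
non-ergodicity of linear flows on $\Z^d$-covers of compact translation
surfaces. A continuous invariant function is obtained directly: evaluate a
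character of $\Z^d$ at the nearest lift of a base point, and let the flat
metric run along the Teichm\"uller geodesic.
\end{abstract}
\maketitle

\section{Introduction}

In a periodic wind-tree model, a particle travels through the plane and is
reflected by a lattice of identical obstacles. Unfolding turns this billiard
into a linear flow on a $\Z^2$-cover of a compact translation surface. For
rectangles placed along $\Z^2$, the flow in a typical direction is recurrent
(\cite{AH}), diffuses at rate $t^{2/3}$ (\cite{DHL}), and is not ergodic
(\cite{FU}).

Fr\k{a}czek and Hubert \cite{FH} showed that non-ergodicity is a general
phenomenon: it occurs on a $\Z^d$-cover when $d$ is large enough compared with
the number of non-positive Lyapunov exponents. For square-tiled surfaces their
result reads as follows, where $\hol(\xi)=\int_\xi\omega$.

\begin{theorem}[{\cite[Theorem 1.1]{FH}}]\label{thm:square}
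Consider a compact square-tiled surface $(M,\omega)$ of genus $g>1$, and let
$p$ be the number of positive Lyapunov exponents of the Kontsevich-Zorich
cocycle over its $SL(2,\R)$-orbit. Assume that $p>1$ and $d\geq 2g-1-p$. If
$\gamma_1,\ldots,\gamma_d\in H_1(M,\Z)$ lie in $\ker(\hol)$, then the linear
flow on the $\Z^d$-cover that they define is non-ergodic in almost every
direction.
\end{theorem}

This is a special case of their general criterion \cite[Theorem 5.1]{FH}, which
we reprove in full as Theorem~\ref{thm:criterion}. The recurrence theorems of
\cite{FH} are independent of the criterion and are not treated here.

The proof in \cite{FH}, like that of Fr\k{a}czek and Ulcigrai \cite{FU}, passes
to a skew product over an interval exchange. Orbit segments are cut into
returns to nested transversals, following Zorich \cite{Zo} and Forni \cite{Fo}.
This shows that stable homology classes give bounded cocycles, hence
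coboundaries, and the theory of essential values finishes the argument.
Tumarkin \cite{Tu} recently replaced the last step by a construction of
continuous invariant functions, which also rules out dense orbits. His proof
keeps the coboundary theorem of \cite{FU,FH}, and adds to it the theorem of
Marmi, Moussa and Yoccoz \cite{MMY} on interval exchanges of Roth type.

We obtain a continuous invariant function without any of these tools. Suppose
that the flow is vertical, and fix a point $o$ of the cover. Let $o+k_n(x)$,
with $k_n(x)\in\Z^d$, be a translate of $o$ nearest to $x$ in the flat metric of
$g_{t_n}\omega$, where the $t_n$ are return times of the Teichm\"uller geodesic
to a compact set. For a suitable $a\in\R^d\setminus\Z^d$, the function is
\[
F(x)=\lim_{n\to\infty}a\cdot k_n(x)\pmod 1.
\]
The triangle inequality shows that the limit exists and is continuous. It is
invariant because these metrics shrink every vertical segment to a point.

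The idea of correcting a combination of the $\gamma_j$ by a stable class comes
from \cite{FU,FH}, and Lemma~\ref{lem:alg} is a variant of
\cite[Lemma 3.4]{FH}. Limits of this telescoping kind are also classical. For a
single pseudo-Anosov map they appear in the semi-conjugacies of Franks
\cite{Fr} and Fathi \cite{Fa}, see Boyland \cite{Bo}, and similar series
produce eigenfunctions in \cite{Ho,AD}. The contribution of this note is the
nearest-point construction, which works directly on the cover and replaces both
the coboundary theorem and the skew product.

\subsection{Organization of the paper}
Section~\ref{sec:covers} fixes notation for covers. Section~\ref{sec:teich}
recalls generic directions and proves two elementary lemmas about compact
subsets of a stratum. The criterion is stated and proved in
Section~\ref{sec:nonerg}, and Section~\ref{sec:square} deduces
Theorem~\ref{thm:square} from it.

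\section{$\Z^d$-covers of compact translation surfaces}\label{sec:covers}

Throughout, $(M,\omega)$ is a compact connected translation surface, normalized
to have area one. We write $|\sigma|_\omega$ for the flat length of a path
$\sigma$, and $\langle\,\cdot\,,\cdot\,\rangle$ for the intersection form on
$H_1(M,\R)$.

A tuple $\gamma=(\gamma_1,\ldots,\gamma_d)\in H_1(M,\Z)^d$ defines an
unramified $\Z^d$-cover $\widetilde M_\gamma\to M$. We denote the deck
transformations by $x\mapsto x+k$, $k\in\Z^d$. The defining property of the
cover is that a path from $x$ to $x+k$ projects to a loop $\sigma$ with
\begin{equation}\label{eq:cover}
\big(\langle\gamma_1,\sigma\rangle,\ldots,\langle\gamma_d,\sigma\rangle\big)=k.
\end{equation}
Pulling back $\omega$ gives $\widetilde M_\gamma$ a flat metric, an area
measure and, for every direction $\theta$, an area-preserving linear flow
$(\widetilde\varphi^\theta_t)_{t\in\R}$. Ergodicity always refers to the area
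measure. The cover need not be connected; points in different components are at
infinite distance.

For $a\in\R^d$ we put $a\cdot\gamma=\sum_j a_j\gamma_j$. Finally $\T=\R/\Z$,
and $|u|_\T$ is the distance from $u$ to $0$ in $\T$.

\section{The Teichm\"uller flow and the Kontsevich-Zorich cocycle}
\label{sec:teich}

Let $\mathcal H$ be the stratum of area one surfaces containing $\omega$. Inside
the action of $SL(2,\R)$ on $\mathcal H$ we use the rotations and the
Teichm\"uller flow,
\[
r_\theta\omega=e^{i\theta}\omega,\qquad
g_t\omega=e^t\,\Re\omega+ie^{-t}\,\Im\omega .
\]
All these forms live on the same topological surface $M$, and
\begin{equation}\label{eq:lengths}
\begin{aligned}
|\sigma|_{g_s\omega}&\leq e^{|t-s|}\,|\sigma|_{g_t\omega}
 &&\text{for every path }\sigma,\\
|\sigma|_{g_t\omega}&=e^{-t}\,|\sigma|_{\omega}
 &&\text{for every vertical segment }\sigma.
\end{aligned}
\end{equation}
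The \emph{Hodge norm} $\|\xi\|_\eta$ of $\xi\in H_1(M,\R)$ is the $L^2$ norm of
the harmonic form on $(M,\eta)$ that is Poincar\'e dual to $\xi$. It depends
continuously on $\eta$. The Lyapunov exponents of the Kontsevich-Zorich cocycle
are the exponential growth rates of $t\mapsto\|\xi\|_{g_t\eta}$ for typical
$\eta$.

\subsection{Generic directions}
Let $\nu$ be the affine invariant probability measure on the orbit closure
$\mathcal M=\overline{SL(2,\R)\omega}\subset\mathcal H$, see \cite{EM,EMM}. As
in \cite{FH}, we fix a symplectic subspace $K\subset H_1(M,\Q)$ such that
$V=\R\otimes_\Q K$ defines an $SL(2,\R)$-invariant subbundle over $\mathcal M$.
Let $d_+$ be the number of positive Lyapunov exponents of this subbundle with
respect to $\nu$, counted with multiplicity. Since $V$ is symplectic, $d_+$ is
also the number of negative ones. For $\eta\in SL(2,\R)\omega$, the
\emph{stable space} is
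\[
E^-_\eta=\Big\{\xi\in V:\ \limsup_{t\to+\infty}\frac1t\log\|\xi\|_{g_t\eta}<0\Big\}.
\]
We call $\eta$ \emph{generic} if it has the two following properties.
\begin{itemize}
\item[(B)] $\frac1T\int_0^T\phi(g_t\eta)\,dt\to\int\phi\,d\nu$ as $T\to+\infty$,
for every $\phi\in C_c(\mathcal H)$.
\item[(O)] $\dim E^-_\eta=d_+$.
\end{itemize}
Property (B) is Birkhoff genericity, and (O) is part of Oseledets genericity.
Thus $r_\theta\omega$ is generic whenever $\theta$ is Birkhoff, Oseledets and
Masur generic in the sense of \cite{FH}. The next result serves, exactly as in
\cite{FH}, only to pass from generic directions to almost all directions.

\begin{theorem}[Chaika and Eskin {\cite[Theorems 1.1 and 1.2]{CE}}]\label{thm:CE}
The surface $r_\theta\omega$ is generic for almost every $\theta$.
\end{theorem}

\subsection{Returns to a compact set}

\begin{lemma}\label{lem:return}
If $\eta$ satisfies {\rm(B)}, there are a compact set
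$\mathcal K\subset\mathcal H$ and times $0<t_1<t_2<\cdots$ such that
$g_{t_n}\eta\in\mathcal K$ and $t_n/n\to1$.
\end{lemma}

\begin{proof}
Take $\phi\geq0$ in $C_c(\mathcal H)$ with $\int\phi\,d\nu=1$, and put
$\mathcal K=\supp\phi$. Let $t_n$ be the first time at which
$T\mapsto\int_0^T\phi(g_t\eta)\,dt$ reaches the value $n$. This function is not
constant near $t_n$, so $g_{t_n}\eta\in\mathcal K$. By (B), $n/t_n\to1$.
\end{proof}

\begin{lemma}\label{lem:compact}
For every compact set $\mathcal K\subset\mathcal H$ there is $C>0$ such that,
whenever $(M,\eta)$ represents a point of $\mathcal K$,
\begin{itemize}
\item[(i)] the flat diameter of $(M,\eta)$ is at most $C$;
\item[(ii)] $|\langle\xi,\sigma\rangle|\leq C\|\xi\|_\eta\,|\sigma|_\eta$ for all
$\xi\in H_1(M,\R)$ and all loops $\sigma$;
\item[(iii)] $\|\xi\|_\eta\geq1/C$ for all non-zero $\xi\in H_1(M,\Z)$.
\end{itemize}
\end{lemma}

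\begin{proof}
Consider first a single surface $\eta$. Then (i) is clear, and (iii) holds
because a lattice is discrete. For $\xi$ in a basis of $H_1(M,\R)$, write
$\langle\xi,\sigma\rangle=\int_\sigma\beta_\xi$, where $\beta_\xi$ is a smooth
closed form vanishing near the zeros of $\eta$. These finitely many forms are
bounded in the flat metric, and (ii) follows by linearity.

Now triangulate $\eta$ by saddle connections, marking a point if $M$ is a torus.
Nearby surfaces of $\mathcal H$ are obtained by slightly deforming the
triangles. On a small enough neighborhood of $\eta$, the resulting piecewise
affine homeomorphisms distort lengths by a factor at most $2$. By continuity,
the same holds for Hodge norms. So a constant $C$ for $\eta$ gives the constant
$4C$ on this neighborhood. Finitely many such neighborhoods cover $\mathcal K$.
\end{proof}

\section{Non-ergodicity}\label{sec:nonerg}

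We keep the notation $V$ and $d_+$ of Section~\ref{sec:teich}. The criterion
\cite[Theorem 5.1]{FH} is the non-ergodicity assertion below, for
$d=\dim V-d_+$ and independent $\gamma_j$.

\begin{theorem}\label{thm:criterion}
Assume that $d_+\geq1$ and $d\geq\dim V-d_+$, and let
$\gamma\in(V\cap H_1(M,\Z))^d$. If $r_{\pi/2-\theta}\omega$ is generic, then
there are $a\in\R^d\setminus\Z^d$ and a continuous function
$F:\widetilde M_\gamma\to\T$, invariant under
$(\widetilde\varphi^\theta_t)_{t\in\R}$, such that
\begin{equation}\label{eq:equiv}
F(x+k)=F(x)+a\cdot k\qquad(x\in\widetilde M_\gamma,\ k\in\Z^d).
\end{equation}
Consequently $(\widetilde\varphi^\theta_t)_{t\in\R}$ is not ergodic and has no
dense orbit. In particular, this holds for almost every $\theta$.
\end{theorem}

The vector $a$ is supplied by linear algebra.

\begin{lemma}\label{lem:alg}
Let $L$ be a lattice in $V$, and $E\subset V$ a non-zero subspace with
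$E\cap L=\{0\}$. If $\gamma\in V^d$ and $d+\dim E\geq\dim V$, then
$a\cdot\gamma-\xi\in L$ for some $a\in\R^d\setminus\Z^d$ and some $\xi\in E$.
\end{lemma}

\begin{proof}
Define $A:\R^d\times E\to V$ by $A(a,\xi)=a\cdot\gamma-\xi$. A non-zero vector
$(a,\xi)\in\ker A$ has $a\neq0$, so a suitable real multiple of it is a
solution. If there is no such vector, $A$ is an isomorphism, and $A^{-1}(L)$ is
a free abelian group of rank $d+\dim E>d$. Its projection to $\R^d$ is
injective, since $E\cap L=\{0\}$. Hence the image is not contained in $\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
After replacing $\omega$ by $r_{\pi/2-\theta}\omega$, the flow is vertical and
$\omega$ is generic. Take $\mathcal K$ and $(t_n)$ from Lemma~\ref{lem:return},
and $C$ from Lemma~\ref{lem:compact}. Write
$\|\cdot\|_n=\|\cdot\|_{g_{t_n}\omega}$, and let $\rho_n$ be the flat distance on
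$\widetilde M_\gamma$ defined by $g_{t_n}\omega$. Fix a point
$o\in\widetilde M_\gamma$.

\smallskip
\textbf{Step 1: the character.}
By Lemma~\ref{lem:compact}(iii), $E^-_\omega$ contains no non-zero integer
class. So Lemma~\ref{lem:alg}, applied to $E=E^-_\omega$ and
$L=V\cap H_1(M,\Z)$, gives $a\in\R^d\setminus\Z^d$ and $\xi\in E^-_\omega$ with
$a\cdot\gamma-\xi\in H_1(M,\Z)$. Put
\[
\vep_n=3C^2e^{t_{n+1}-t_n}\|\xi\|_n,\qquad R_n=\sum_{m\geq n}\vep_m .
\]
Since $t_n=n+o(n)$, we have $t_{n+1}-t_n=o(n)$, while $\|\xi\|_n$ decays
exponentially in $n$. Therefore the series converges and $R_n\to0$.

By \eqref{eq:cover}, a path from $o+k$ to $o+k'$ projects to a loop $\sigma$ with
\[
a\cdot(k'-k)=\langle a\cdot\gamma,\sigma\rangle
\equiv\langle\xi,\sigma\rangle\pmod1 .
\]
Thus Lemma~\ref{lem:compact}(ii) gives
\begin{equation}\label{eq:key}
\rho_n(o+k,o+k')\leq3Ce^{t_{n+1}-t_n}
\quad\Longrightarrow\quad
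|a\cdot k'-a\cdot k|_\T\leq\vep_n .
\end{equation}

\smallskip
\textbf{Step 2: the limit.}
Given $x\in\widetilde M_\gamma$, join its projection to the projection of $o$ by
a shortest path in $(M,g_{t_n}\omega)$. The lift starting at $x$ ends at some
point $o+k_n(x)$, and by Lemma~\ref{lem:compact}(i),
\[
\rho_n\big(x,o+k_n(x)\big)\leq C .
\]
We use the same path for all points of a fiber, so that $k_n(x+k)=k_n(x)+k$.
Then the function $F_n(x)=a\cdot k_n(x)\bmod1$ satisfies \eqref{eq:equiv}.

By \eqref{eq:lengths} we have $\rho_n\leq e^{t_{n+1}-t_n}\rho_{n+1}$. Passing
through $x$, we get
\[
\rho_n\big(o+k_n(x),o+k_{n+1}(x)\big)\leq C+Ce^{t_{n+1}-t_n},
\]
and \eqref{eq:key} yields $|F_{n+1}(x)-F_n(x)|_\T\leq\vep_n$. So $F_n$ converges
to a function $F$ that satisfies \eqref{eq:equiv}, and $|F-F_n|_\T\leq R_n$
everywhere.

\smallskip
\textbf{Step 3: continuity and invariance.}
If $\rho_n(x,y)\leq C$, then $\rho_n(o+k_n(x),o+k_n(y))\leq3C$, so
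$|F_n(x)-F_n(y)|_\T\leq\vep_n$ by \eqref{eq:key}. Hence
\begin{equation}\label{eq:osc}
\rho_n(x,y)\leq C\quad\Longrightarrow\quad|F(x)-F(y)|_\T\leq3R_n .
\end{equation}
For each $n$, the points $y$ with $\rho_n(x,y)\leq C$ form a neighborhood of
$x$. As $R_n\to0$, the function $F$ is continuous. If $x$ and $y$ are joined by
a vertical segment, then $\rho_n(x,y)\to0$ by \eqref{eq:lengths}. So
\eqref{eq:osc} applies for all large $n$, and $F(x)=F(y)$.

\smallskip
Since $a\notin\Z^d$, \eqref{eq:equiv} shows that $F$ is not constant. The
preimages of small arcs around two different values of $F$ are disjoint,
invariant, non-empty open sets. Both have positive area, and no orbit meets
both. Thus the flow is not ergodic and has no dense orbit. The last assertion
follows from Theorem~\ref{thm:CE}.
\end{proof}

\begin{remark}
The applications to generalized wind-tree models in \cite[Section 8]{FH} use the
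case $\dim V=4$, $d_+=d=2$ of the criterion, and so they hold unchanged. They
include rectangular obstacles placed along an arbitrary lattice.
\end{remark}

\section{Square-tiled surfaces}\label{sec:square}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Take $V=\ker(\hol)\subset H_1(M,\R)$. Up to a common real factor, the periods of
$\omega$ lie in $\Z+i\Z$, so $V$ is defined over $\Q$. It is the symplectic
orthogonal of the plane Poincar\'e dual to $\R\,\Re\omega\oplus\R\,\Im\omega$.
This plane is symplectic and $SL(2,\R)$-invariant, and its exponents are $1$ and
$-1$. Therefore $V$ is symplectic and invariant, with $\dim V=2g-2$ and
$d_+=p-1\geq1$. Since
\[
\dim V-d_+=2g-1-p\leq d,
\]
Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{remark}
For square-tiled surfaces, Theorem~\ref{thm:CE} can be replaced by a Fubini
argument, as is done for lattice surfaces in \cite{FU}. Indeed, the proof of
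Theorem~\ref{thm:criterion} uses only (O) and the conclusion of
Lemma~\ref{lem:return}. The orbit of $\omega$ is closed and has finite volume,
and $(g_t)$ is ergodic on it. By the theorems of Birkhoff and Oseledets, both
properties hold at $h\omega$ for Haar almost every $h\in SL(2,\R)$. They persist
when $h$ is replaced by $bh$ with $b$ lower triangular, because $g_tbg_{-t}$ is
bounded for $t\geq0$ and bounded matrices change Hodge norms by bounded factors.
By the Iwasawa decomposition, they hold at $r_\theta\omega$ for almost every
$\theta$.
\end{remark}

\end{document}
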